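\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\fee}{\varphi}

\begin{document}

\title{Dynamics on free-by-cyclic groups via height functions}
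\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dowdall, Kapovich and Leininger showed that the splittings of a free-by-cyclic group near a given one are realized by sections of a single semiflow on a $2$--complex. They also showed that train track representatives pass to these splittings, as does full irreducibility in the hyperbolic case, and that the logarithm of the stretch factor varies convexly. We give a short, self-contained proof of their theorem, for the same $2$--complex and a cone that contains theirs. The sections are level sets of piecewise linear functions, and the topology reduces to the fact that each descending link retracts to a point or an arc.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_N$ be a free group of rank $N\ge 2$, and let $\Phi$ be an automorphism in the class $\fee\in\Out(F_N)$. The free-by-cyclic group
\[ G=F_N\rtimes_\fee\Z=\langle F_N,r\mid r^{-1}wr=\Phi(w)\text{ for }w\in F_N\rangle \]
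comes with a homomorphism $u_0\colon G\to\Z$ that kills $F_N$ and sends $r$ to $1$. A class $u\in H^1(G;\R)=\Hom(G,\R)$ is \emph{primitive integral} if its image is $\Z$. Its \emph{monodromy} $\fee_u\in\Out(\ker(u))$ is then the class of $w\mapsto r_u^{-1}wr_u$, for any $r_u$ with $u(r_u)=1$.

For a fibered hyperbolic $3$--manifold, Thurston \cite{Th} and Fried \cite{Fr} showed that all fibrations near a given one are governed by one flow. Dowdall, Kapovich and Leininger \cite[Theorem A]{DKL1} proved the following analogue for $G$. A \emph{section} of a semiflow is a set that each flow line visits at an infinite, discrete set of times; the other terms are recalled in \S\ref{S:background}.

\begin{theor}[Dowdall--Kapovich--Leininger]\label{T:main}
Suppose $\fee$ is represented by a tame graph map $f\colon\Gamma\to\Gamma$. There are a polyhedral $2$--complex $X$ that is a $K(G,1)$, a semiflow $\psi$ on $X$, a cellular cycle $\epsilon\in Z_1(X;\R)$, and an open convex cone $\A\subset H^1(G;\R)$ containing $u_0$, such that each primitive integral $u\in\A$ has a compact connected graph $\Theta_u\subset X$ satisfying:
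\begin{enumerate}
\item The inclusion induces an isomorphism $\pi_1(\Theta_u)\to\ker(u)$.
\item $u(\epsilon)=\chi(\Theta_u)=1-\rk(\ker(u))$.
\item $\Theta_u$ is a section of $\psi$, and its first return map $f_u$ represents $\fee_u$.
\end{enumerate}
If $f$ is an expanding irreducible train track map, then there is also a continuous convex function $\HH\colon\A\to(0,\infty)$, homogeneous of degree $-1$, such that for all such $u$:
\begin{enumerate}
\item[(4)] $f_u$ is an expanding irreducible train track map.
\item[(5)] $\HH(u)=\log\lambda(\fee_u)=\htop(f_u)$, where $\lambda(\fee_u)>1$ is the stretch factor and $\htop$ is topological entropy.
\item[(6)] If $\fee$ is hyperbolic and fully irreducible, then so is $\fee_u$.
\end{enumerate}
\end{theor}

The purpose of this paper is to give a short proof of Theorem~\ref{T:main}. The complex $X$, the semiflow and the formula for $\epsilon$ are those of \cite{DKL1}, and we reproduce their construction. The proof uses no result of that paper or its sequels. Appendix~\ref{S:cone} shows that our cone contains the one in \cite{DKL1}, so nothing is lost there either. We now describe the three parts of the argument and their sources.

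\subsection{Sections and the Euler-like class}
In \cite{DKL1}, sections are built from cocycles on a cell structure by trapezoids, through an iterated subdivision, and are analyzed with local models for the semiflow. We define $\A$ instead as the set of classes of piecewise linear functions that increase along the flow lines and along the arcs where folding takes place. As in Tischler's argument for manifolds \cite{Ti}, the cone is then visibly open and the level sets are visibly sections. The one thing to prove is that descending links are contractible (Lemma~\ref{L:link}); the Morse lemma of Bestvina and Brady \cite{BB} then gives (1). Part (2) follows by averaging over the levels.

Earlier constructions of sections are due to Gautero \cite{Ga} and to Wang \cite{Wa}, who already used \cite{BB} in this setting. We know Wang's unpublished thesis only through the account in \cite{DKL1}.

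\subsection{Train tracks and finite covers}
We choose the level set to have rational vertices. This gives $\Theta_u$ an invariant finite vertex set and an affine structure at once, so that the linearization theorem of \cite[Appendix A]{DKL1} is not needed.

For (6), we show that the semiflow stays irreducible in every finite cover of $X$, a property that passes from one section to another. The use of finite covers goes back to Bestvina, Feighn and Handel \cite[\S2]{BFH}, and it was combined with the semiflow in \cite{DKL3}. Our Lemma~\ref{L:covers} is a version of \cite[Lemma 2.1]{BFH}. Its proof obtains the blow-up of Bestvina and Handel \cite[proof of Proposition 4.5]{BH} as a quotient of an invariant subgraph, and so avoids Whitehead graphs and laminations. The last step in the proof of (6) is taken from Kapovich \cite{Ka}.

\subsection{Entropy and closed orbits}
We define $\HH(u)$ as the critical exponent of the series $\sum e^{-su(\gamma)}$ over the closed orbits of $\psi$. Its convexity then comes from that of the exponential. This replaces the natural extensions, variational principle and Abramov formula used in \cite{DKL1}. Counting closed orbits in this way is familiar for flows on $3$--manifolds; see for instance \cite{LMT}.

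\subsection{Related results}
Other proofs of (5), modeled on McMullen's polynomial \cite{Mc}, appear in \cite{AHR,DKL2}. They also show that $\HH$ is real-analytic on a cone that is in general larger. Part (6) was extended in \cite{DKL3}, and then to all splittings of $G$ by Mutanguha \cite{Mu}, using the Feighn--Handel description of the finitely generated subgroups of $G$. We neither use nor reprove these extensions.

\section{Background}\label{S:background}

\subsection{Graph maps}
A \emph{graph map} $f\colon\Gamma\to\Gamma$ of a finite graph sends vertices to vertices and each edge $e$ to an edge path $f(e)$, of length $|f(e)|$. It is \emph{tame} if every $f(e)$ is reduced and nondegenerate and, at each vertex, the images of the outgoing edges do not all begin with the same edge. In that case $\Gamma$ has no vertex of valence one. Given affine structures on the edges, $f$ is \emph{linear} if each edge is cut into finitely many open intervals, the \emph{pieces} of $f$, each mapped affinely onto an open edge.

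A \emph{train track map} is a linear homotopy equivalence of a connected graph without vertices of valence one, such that all the paths $f^n(e)$ are reduced and nondegenerate. It is \emph{expanding} if $|f^n(e)|\to\infty$ for each $e$. The \emph{transition matrix} $A(f)$ counts the crossings of each edge by each $f(e)$. We call $f$ \emph{irreducible} if $A(f)$ is. Equivalently, the forward images of any edge cover the graph. We use this term for disconnected graphs as well.

\subsection{Outer automorphisms}
An outer automorphism $\fee$ is \emph{hyperbolic}, or \emph{atoroidal}, if no positive power fixes a nontrivial conjugacy class. It is \emph{fully irreducible} if no positive power fixes the conjugacy class of a nontrivial proper free factor. Its \emph{stretch factor} is given by $\log\lambda(\fee)=\sup_{w\ne1}\lim_n\frac1n\log\|\fee^n(w)\|$, where $\|\cdot\|$ is cyclically reduced length in a free basis.

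\subsection{Standard tools}
Besides elementary facts about free groups and nonnegative matrices, we use the following.

\begin{lemma}[Stallings \cite{St}]\label{L:stallings}
Let $C\to\Gamma$ be a map of finite connected graphs sending edges to edges.
\begin{enumerate}
\item[(a)] It is a sequence of folds followed by an immersion. Each fold identifies two edges with the same origin and is surjective on $\pi_1$. It is injective on $\pi_1$ exactly when the two terminal vertices are distinct.
\item[(b)] If it is an immersion, then $C$ is a subgraph of a finite connected cover of $\Gamma$.
\item[(c)] If it is an immersion, is surjective on $\pi_1$, and $\Gamma$ has no vertex of valence one, then it is an isomorphism.
\end{enumerate}
\end{lemma}

For (b), add vertices until all vertex fibers have the same size, complete the partial matching over each edge, and take the component containing $C$. In (c) this cover has degree one, and no proper subgraph of $\Gamma$ carries $\pi_1(\Gamma)$.

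\begin{lemma}[{Bestvina--Brady \cite[Lemma 2.5]{BB}}]\label{L:morse}
Let $h$ be a real function on a simplicial complex that is affine on simplices and nonconstant on edges, and whose vertex values form a closed discrete set. For $a<b$, the set $\{h\le b\}$ is obtained from $\{h\le a\}$, up to homotopy, by coning off the descending links of the vertices $v$ with $a<h(v)\le b$.
\end{lemma}

Here the \emph{descending link} of $v$ is the part of its link spanned by the lower neighbors of $v$. It is a deformation retract of the set of directions at $v$ in which $h$ decreases.

Finally, finite-to-one factor maps between compact metric systems preserve topological entropy \cite[Theorem 17]{Bo}, and the entropy of the edge shift of a nonnegative integer matrix is the logarithm of its spectral radius \cite[Chapter 4]{LM}.

\section{The folded mapping torus}\label{S:torus}

\begin{conv}\label{C:speed}
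We identify each edge $e$ of $\Gamma$ with $[0,1]$ and homotope $f$, relative to the vertices, so that it runs over $f(e)$ at constant speed. The edge paths $f^n(e)$ do not change, so the hypotheses of Theorem~\ref{T:main} still hold.
\end{conv}

Let $\Delta_0$ be the subdivision of $\Gamma$ at the preimages of the vertices. As $f$ is a homotopy equivalence, Lemma~\ref{L:stallings}(a),(c) factor it as
\[ \Delta_0\to\Delta_1\to\dots\to\Delta_m=\Gamma, \]
where $\Delta_j\to\Delta_{j+1}$ folds two edges $a_j,a_j'$ with the same origin and distinct terminal vertices. Each edge of $\Delta_j$ has a coordinate $x\in[0,1]$ pulled back from $\Delta_m$; on $a_j$ and $a_j'$ we measure $x$ from the common origin. The \emph{block} $X_j$ is the quotient of $\Delta_j\times[\frac jm,\frac{j+1}m]$ by
\[ (a_j(x),t)\sim(a_j'(x),t)\qquad\text{for }0\le x\le mt-j. \]
Its bottom is $\Delta_j$ and its top is $\Delta_{j+1}$. Stack the blocks, and glue the top $\Delta_m$ to the bottom $\Delta_0$ by the identity of the underlying space $\Gamma$. The result is the \emph{folded mapping torus} $X$. (If no fold is needed, use one block without identifications.) Increasing $t$ defines a semiflow $\psi$ on $X$, with $\psi_1|_\Gamma=f$.

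We call the image of the diagonal $x=mt-j$ the \emph{crease} of $X_j$. The $2$--cells of $X_j$ are one rectangle for each unfolded edge, and three triangles along the crease: two below it and one above. The $1$--cells of $X$ are the creases, the \emph{vertical} cells over the vertices of the $\Delta_j$, and the \emph{horizontal} cells, which are the edges of $\Delta_0,\dots,\Delta_{m-1}$. A horizontal cell has exactly one $2$--cell above it and one below. We orient creases and vertical cells by increasing $t$.

\begin{lemma}\label{L:KG1}
$X$ is a $K(G,1)$, and $t\colon X\to\R/\Z$ induces $u_0$.
\end{lemma}
\begin{proof}
The semiflow retracts each block to its top, mapping the bottom by a fold that is a homotopy equivalence. So both ends of a block include into it by homotopy equivalences. The same is then true of $\Gamma$ in the cyclic cover defined by $t$, which is a chain of blocks. Thus $X$ is aspherical and $\ker(t_*)=\pi_1(\Gamma)$.

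Let $\omega$ be the flow segment from a base point $v\in\Gamma$ to $f(v)$, let $\beta$ be a path in $\Gamma$ with the same endpoints, and put $r=\omega\beta^{-1}$. Then $t_*(r)=1$, and flowing a loop $\gamma$ in $\Gamma$ based at $v$ gives
\begin{equation}\label{E:monodromy}
r^{-1}\gamma r\simeq\beta f(\gamma)\beta^{-1}.
\end{equation}
Hence $\pi_1(X)=G$.
\end{proof}

\section{Height functions, sections and the Euler-like class}\label{S:height}

\subsection{The cone}
By a \emph{triangulation} of $X$ we mean a simplicial subdivision of the cells into straight simplices whose vertices have rational coordinates $(x,t)$. The gluing maps are affine and rational, so triangulations exist and any two have a common subdivision.

\begin{defn}
A \emph{height function} for $u\in H^1(G;\R)$ is a function $h\colon\widetilde X\to\R$ on the universal cover, affine on the simplices of the lift of some triangulation $\T$, such that $h(gp)=h(p)+u(g)$ for $g\in G$. It is \emph{positive} if $\partial_th>0$ on every triangle and $h$ strictly increases along every crease. We let $\A$ be the set of classes that have a positive height function.
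\end{defn}

For positive $h$ there are constants with
\begin{equation}\label{E:speed}
0<c_1\le\partial_th\le c_2,
\end{equation}
since $\T$ has finitely many triangles.

\begin{lemma}
$\A$ is an open convex cone containing $u_0$.
\end{lemma}
\begin{proof}
The lift of $t$ is a positive height function for $u_0$, and positivity is preserved by sums and positive multiples. For fixed $\T$, the height functions form a finite-dimensional vector space that maps linearly onto $H^1(G;\R)$. Positivity is a finite system of strict linear inequalities on this space.
\end{proof}

\subsection{Descending links}

\begin{lemma}\label{L:link}
Let $h$ be a positive height function and $v$ a vertex. The set $L^-$ of directions at $v$ in which $h$ decreases is contractible.
\end{lemma}
\begin{proof}
Let $L$ be the graph of all directions at $v$. Call a direction \emph{special} if it is vertical or runs along a crease, and call it \emph{up} or \emph{down} according to whether $t$ increases or decreases. By positivity, $h$ increases in the up special directions and decreases in the down ones.

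Every other direction points into a $2$--cell or along a horizontal cell, where $X$ is a surface foliated by vertical lines. So the special directions cut $L$ into open arcs. Each arc consists of the rays $\rho\mapsto(\rho,s\rho)$ of a planar sector, where the second coordinate measures $t$ and the slope $s$ ranges over an open interval. Since $\partial_th>0$, the derivative of $h$ along the ray is strictly increasing in $s$. There are therefore three cases.
\begin{itemize}
\item If the upper end of the arc is down, the closed arc lies in $L^-$.
\item If its lower end is up, the arc misses $L^-$.
\item Otherwise $L^-$ meets the arc in a proper subarc at its lower end.
\end{itemize}
Hence $L^-$ deformation retracts to the union $L_0$ of the down special directions and the arcs of the first kind. The upper end of such an arc has finite slope, so it runs along a crease.

If no crease arrives at $v$ from below, then just one flow line arrives at $v$, and $L_0$ is a point. Otherwise exactly one crease and two flow lines arrive at $v$. The flow lines come from $a_j$ and $a_j'$; they are distinct even at the top of the crease, because $a_j$ and $a_j'$ have distinct terminal vertices. Each of the two triangles below the crease contributes one arc, joining the crease to one of these flow lines. So $L_0$ is an interval.
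\end{proof}

\subsection{Level sets}
Let $u\in\A$ be primitive integral. A positive height function $h$ for $u$ descends to $\eta\colon X\to\R/\Z$. Call $h$ \emph{generic} if it is nonconstant on each edge of $\T$ and takes no integer value at a vertex. We may perturb the values of $h$ at one lift of each vertex independently, without changing $u$. So a generic positive $h$ exists, and it can be taken to have rational vertex values. Put
\[ \Theta_u=\eta^{-1}(0). \]
This is a finite graph, made of straight nonvertical segments crossing the triangles of $\T$.

\begin{proposition}\label{P:section}
For any generic positive $h$, the graph $\Theta_u$ is connected and satisfies parts \textup{(1)} and \textup{(3)} of Theorem~\ref{T:main}.
\end{proposition}
\begin{proof}
By \eqref{E:speed}, $\Theta_u$ is a section, and the time a point takes to gain a given height depends continuously on the point. The first return map $f_u$ flows each point until it has gained height $1$.

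Now regard $h$ as a function on the cyclic cover $\overline X=\widetilde X/\ker(u)$, where $\{h=0\}$ is a copy of $\Theta_u$. Consider the inclusions
\[ \{h=0\}\subset\{h\le0\}\subset\overline X. \]
The first is a homotopy equivalence, since we may flow each point up to height $0$. The second is a homotopy equivalence by Lemmas~\ref{L:morse} and~\ref{L:link}. So $\Theta_u$ is connected and $\pi_1(\Theta_u)=\ker(u)$. The computation \eqref{E:monodromy}, with $\Theta_u$ and $f_u$ in place of $\Gamma$ and $f$, shows that $f_u$ represents $\fee_u$.
\end{proof}

\subsection{The Euler-like class}
Let $d(e)$ be the number of sides of $2$--cells attached along the $1$--cell $e$, and put
\[ \epsilon=\sum_e\Bigl(1-\frac{d(e)}2\Bigr)e, \]
summed over the creases and vertical cells.

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(1)--(3)}]
It remains to show that $\epsilon$ is a cycle and that (2) holds. Let $h$ be generic and positive for $u$, and let $dh(e)$ be the increase of $h$ along a lift of $e$. This is a cellular cocycle representing $u$.

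For all but finitely many $c\in[0,1]$, Proposition~\ref{P:section} applies to $h-c$, so the graph $\eta^{-1}(c)$ has Euler characteristic $1-\rk(\ker(u))$. It has valence $d(e)$ where it crosses a crease or vertical cell $e$, and valence $2$ elsewhere. Thus
\[ 1-\rk(\ker(u))=\sum_e\Bigl(1-\frac{d(e)}2\Bigr)\,\#\bigl(e\cap\eta^{-1}(c)\bigr). \]
Since $h$ increases along each such $e$, integrating over $c\in[0,1]$ gives
\[ 1-\rk(\ker(u))=dh(\epsilon). \]

Apply this with $u=u_0$ to both $h$ and $h+g$, where $g\colon X\to\R$ is any small function affine on the simplices of $\T$. Subtracting gives $g(\partial\epsilon)=0$ for all such $g$. Hence $\partial\epsilon=0$, and $dh(\epsilon)=u(\epsilon)$ for every $u$.
\end{proof}

\section{Train track maps and full irreducibility}\label{S:tt}

\begin{conv}
From here to the end of \S\ref{S:entropy}, $f$ is an expanding irreducible train track map. For primitive integral $u\in\A$, we define $\Theta_u$ using a generic positive $h$ with rational vertex values.
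\end{conv}

\subsection{The first return map}
Each point of $X$ lies in one block with $\frac jm\le t<\frac{j+1}m$. It therefore has a horizontal coordinate $x$, defined up to $x\mapsto1-x$. Along a flow line, $x$ changes only on reaching $\Gamma$: arriving in the edge $e$ multiplies it by the integer $|f(e)|$, modulo $1$. This has two consequences.

First, for each integer $q\ge1$ the set $W_q=\{qx\in\Z\}$ is a finite union of flow segments, and it is forward invariant.

Second, choose $M$ with $|f^M(e)|\ge2$ for every edge $e$. Among any $M$ consecutive edges of $\Gamma$ visited by an orbit, at least one has $|f(e)|\ge2$. So wherever the orbit avoids the vertices of $\Delta_0$ up to time $k$,
\begin{equation}\label{E:slope}
f^k\text{ is affine in }x,\text{ with }|\text{slope}|\ge2^{\lfloor k/M\rfloor}.
\end{equation}
In particular, every interval in $\Gamma$ has an iterate that contains an edge.

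The segments in which $\Theta_u$ crosses the triangles have rational endpoints. Let $q$ be a common denominator for their $x$--coordinates, each measured in the triangle being crossed. We take the finite set $\Theta_u\cap W_q$ as the vertex set of $\Theta_u$; it is mapped into itself by $f_u$. Each open edge of $\Theta_u$ lies in an open triangle, and $x$ identifies it with an interval of length $1/q$. This gives the edges their affine structure.

\begin{lemma}\label{L:linear}
Each $f_u^n$ is a linear graph map sending edges to reduced, nondegenerate paths. The maximal length of a piece of $f_u^n$ tends to $0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Let $\sigma$ be an open edge of $\Theta_u$. It lies over an edge of some $\Delta_j$, which is the image of an edge of $\Delta_0$. So some open interval $I$ in an edge of $\Delta_0$ flows homeomorphically onto $\sigma$ in time less than $1$, preserving $x$. Identifying $\sigma$ with $I$, we have
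\[ f_u^n(y)=\psi_{\tau(y)}(y) \]
for a bounded continuous function $\tau$ on $I$, and $\tau\ge n/c_2$ by \eqref{E:speed}. Fix an integer $\ell\ge\sup\tau$.

Suppose two points $y,y'$ near a given point of $I$ have the same image. Then $\tau(y)-\tau(y')$ is an integer close to $0$, hence is $0$, and so $f^\ell(y)=f^\ell(y')$. As $f^\ell$ is locally injective on edges, $y=y'$. Thus $f_u^n$ is locally injective on $\sigma$.

If $f_u^n(y)$ is a vertex, then $f^\ell(y)$ lies in the finite set $\Gamma\cap W_q$, so there are finitely many such $y$. Let $J$ be a complementary interval. Its image lies in one open edge, which is disjoint from $\Gamma$, so $k=\lfloor\tau\rfloor$ is constant on $J$. The flow segments from $J$ to its image avoid $W_q$, by forward invariance. Hence, in the coordinate $x$, the map $f_u^n|_J$ equals $f^k|_J$ and \eqref{E:slope} applies. The endpoints of $J$ go to vertices, so $J$ maps affinely onto an edge. Its length is at most $2^{-\lfloor k/M\rfloor}/q$, where $k\ge n/c_2-1$.
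\end{proof}

Given a finite connected cover $\widehat X\to X$, let $\widehat\Gamma$ and $\widehat\Theta$ be the preimages of $\Gamma$ and $\Theta_u$. They need not be connected. Let $\hat f$ and $\hat f_u$ be their first return maps under the lifted semiflow.

\begin{lemma}\label{L:transfer}
If $\hat f$ is irreducible, then so is $\hat f_u$.
\end{lemma}
\begin{proof}
The forward orbit of an edge $\sigma$ of $\widehat\Theta$ under the semiflow contains an interval of $\widehat\Gamma$. By \eqref{E:slope} it contains an edge of $\widehat\Gamma$. By irreducibility it contains $\widehat\Gamma$, and hence it is all of $\widehat X$. Its intersection with $\widehat\Theta$ is $\bigcup_{n\ge0}\hat f_u^n(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(4)}]
The map $f_u$ is a homotopy equivalence by (3). By Lemma~\ref{L:linear} it is linear and expanding, and its iterates send edges to reduced paths. It is irreducible by Lemma~\ref{L:transfer} for the trivial cover. Finally, some $f_u^n(\sigma)$ has an interior edge, whose iterates cover $\Theta_u$. So every edge occurs in the interior of a reduced path, and no vertex has valence one.
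\end{proof}

\subsection{Full irreducibility}

\begin{lemma}\label{L:covers}
If $\fee$ is fully irreducible, then $\hat f$ is irreducible for every finite connected cover $\widehat X\to X$.
\end{lemma}
\begin{proof}
Irreducibility passes to quotients, so we may assume the cover is regular. Let $Y\subset\widehat\Gamma$ be a minimal nonempty union of closed edges with $\hat f(Y)\subset Y$, and let $S$ be its stabilizer in the deck group. Deck transformations commute with $\hat f$. By minimality, a translate of $Y$ either equals $Y$ or shares no edge with it. Also $Y$ projects onto $\Gamma$, since $f$ is irreducible. Therefore $Y/S\to\Gamma$ is a bijection on edges, and $\Gamma$ is obtained from $Y/S$ by identifying vertices.

The map $\hat f$ descends to $Y/S$, and some iterate, say the $k$th, sends a component $C$ into itself. Up to homotopy, identifying vertices is the same as attaching edges, so $B=\pi_1(C)$ is a free factor of $F_N$. It is nontrivial, because the iterates of an edge give arbitrarily long reduced paths in $C$. Some representative of $\fee^k$ maps $B$ into itself. The image is a free factor of $F_N$, hence of $B$, and has the same rank as $B$, so it equals $B$. Full irreducibility now gives $B=F_N$.

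By Lemma~\ref{L:stallings}(c), $C\to\Gamma$ is an isomorphism, so $Y/S=\Gamma$. As $S$ acts freely, $Y\to\Gamma$ is a covering, and $Y$ is a union of components of $\widehat\Gamma$. Since $\widehat X$ is connected, $\hat f$ permutes these components transitively. Hence $Y=\widehat\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(6)}]
Put $K=\ker(u)$. A nontrivial $\fee_u$--periodic conjugacy class gives a subgroup $\Z^2\le G$. Such a subgroup would contain a nontrivial element of $F_N$ commuting with an element outside $F_N$, and so give a $\fee$--periodic class. Hence $\fee_u$ is hyperbolic.

Suppose that $\fee_u^k$, with $k\ge1$, fixes the conjugacy class of a nontrivial proper free factor $B$ of $K$. Let $C\to\Theta_u$ be the core of the cover corresponding to $B$. By Lemma~\ref{L:stallings}(b), $C$ is a subgraph of a finite connected cover $\Theta'$ of $\Theta_u$. It is a proper subgraph, since $B$ has infinite index.

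\smallskip
\noindent\textbf{Claim.} There is $p\ge1$ such that, for every edge $\sigma$ of $\Theta_u$, the path $f_u^p(\sigma)$ has no lift to $C$.
\smallskip

As $K$ has finitely many subgroups of each index, $K'=\pi_1(\Theta')$ is normalized by some $r'\in G$ with $\ell=u(r')>0$. For $j\ge1$, let $\widehat X$ be the finite cover corresponding to $\langle K',(r')^j\rangle$. Here $h$ descends to a map to $\R/j\ell\Z$, and $\widehat\Theta$ is the union of the $j\ell$ integer levels, which $\hat f_u$ permutes cyclically. Level $0$ is $\Theta'$. The return map to this level is $g^j$, where $g\colon\Theta'\to\Theta'$ is the lift of $f_u^\ell$ obtained by flowing up by height $\ell$ and applying $(r')^{-1}$.

By Lemmas~\ref{L:transfer} and~\ref{L:covers}, every $g^j$ is irreducible. A nonnegative matrix all of whose powers are irreducible has a positive power. So for some $n$, the $g^n$--image of each edge crosses every edge of $\Theta'$. Moreover, $g^n$ maps fibers of $\Theta'\to\Theta_u$ bijectively to fibers, because it is given by lifting flow segments. Every lift of $f_u^{n\ell}(\sigma)$ is therefore the $g^n$--image of an edge, and so leaves $C$. This proves the claim, with $p=n\ell$.

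Now let $\sigma_1\cdots\sigma_d$ be an edge loop representing a nontrivial element of $B$. For $i$ a multiple of $k$, let $\gamma_i$ be the cyclic reduction of $f_u^i(\sigma_1)\cdots f_u^i(\sigma_d)$. Each $\gamma_i$ lifts to $C$. These loops are distinct because $\fee_u$ is hyperbolic, so their lengths tend to infinity. Each $\gamma_i$ is a concatenation of at most $d$ subpaths of the reduced paths $f_u^i(\sigma_1),\dots,f_u^i(\sigma_d)$. For $i\ge p$, those paths are in turn concatenations of paths $f_u^p(\sigma)$, which have bounded length. So for large $i$, the loop $\gamma_i$ contains a whole path $f_u^p(\sigma)$. This contradicts the claim.
\end{proof}

\section{Closed orbits and entropy}\label{S:entropy}

The next lemma is standard for train track maps; we include the proof for completeness.

\begin{lemma}\label{L:growth}
The spectral radius $\lambda$ of $A=A(f_u)$ exceeds $1$, and
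\[ \log\lambda=\log\lambda(\fee_u)=\htop(f_u)=\limsup_{n\to\infty}\tfrac1n\log\#\Fix(f_u^n). \]
\end{lemma}
\begin{proof}
Since $A$ has a positive eigenvector, $|f_u^n(\sigma)|$ is comparable to $\lambda^n$ for each edge $\sigma$. Hence $\lambda>1$ and $\lambda(\fee_u)\le\lambda$. A long path $f_u^n(\sigma)$ crosses some oriented edge twice, and so contains a loop all of whose iterates are cyclically reduced. This loop grows like $\lambda^n$, so $\lambda(\fee_u)=\lambda$.

The sequences $(J_0,J_1,\dots)$ of pieces of $f_u$ with $J_{i+1}\subset f_u(J_i)$ form the edge shift of $A$. Each determines nested pieces of the maps $f_u^n$, which shrink to a point by Lemma~\ref{L:linear}. This defines a finite-to-one factor map onto $f_u$, so $\htop(f_u)=\log\lambda$.

Exactly $\tr(A^n)$ pieces of $f_u^n$ map onto the edge containing them. The map is affine on such a piece and is not the identity, so the closed piece has exactly one fixed point. This point is interior to the piece, except possibly for the first and last piece of each edge. Every fixed point other than a vertex arises in this way. Thus $\#\Fix(f_u^n)-\tr(A^n)$ is bounded, and $\limsup\tr(A^n)^{1/n}=\lambda$.
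\end{proof}

Let $\mathcal O$ be the set of closed orbits of $\psi$, without base points and including multiple traversals. For any $u\in\A$, define
\[ \HH(u)=\inf\Bigl\{s>0:\sum_{\gamma\in\mathcal O}e^{-su(\gamma)}<\infty\Bigr\}. \]

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(5)} and of the properties of $\HH$]
Let $u$ be primitive integral. The closed orbits with $u(\gamma)=n$ correspond to the $f_u$--orbits in $\Fix(f_u^n)$. Their number lies between $\frac1n\#\Fix(f_u^n)$ and $\#\Fix(f_u^n)$. So Lemma~\ref{L:growth} gives (5).

For arbitrary $u\in\A$, \eqref{E:speed} gives $c_1u_0(\gamma)\le u(\gamma)\le c_2u_0(\gamma)$ for all $\gamma\in\mathcal O$. Since $0<\HH(u_0)<\infty$, also $0<\HH(u)<\infty$. By definition $\HH$ is homogeneous of degree $-1$.

Let $u,v\in\A$, and take $0<a<1/\HH(u)$ and $0<b<1/\HH(v)$. By convexity of the exponential,
\[ e^{-(u+v)(\gamma)/(a+b)}\le\frac a{a+b}\,e^{-u(\gamma)/a}+\frac b{a+b}\,e^{-v(\gamma)/b}. \]
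The right side is summable over $\mathcal O$, so $1/\HH(u+v)\ge a+b$. Thus $1/\HH$ is superadditive and homogeneous of degree $1$, hence concave, and hence continuous on the open cone $\A$. The reciprocal of a positive concave function is convex.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\appendix

\section{Comparison with the positive cone}\label{S:cone}

This appendix is not needed for Theorem~\ref{T:main}. The \emph{positive cone} of \cite{DKL1} is defined using a second cell structure on $X$, described in \cite[\S\S4.4--4.6]{DKL1}. Under Convention~\ref{C:speed} its vertices are rational, and it has the following form.

Its $1$--cells are vertical or \emph{skew}, and are oriented by increasing $t$. Each crease is a union of skew cells. Each skew cell $e$ is the bottom of exactly one $2$--cell, a trapezoid foliated by flow segments, and every $2$--cell arises in this way. The semiflow gives an affine map $\theta$ from $e$ to the top $e^+$, which is a consistently oriented path of skew cells. A vertical side can degenerate to a point only if $\theta$ reverses orientation. The positive cone consists of the classes of the cocycles that are positive on every $1$--cell.

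\begin{proposition}
The positive cone is contained in $\A$.
\end{proposition}
\begin{proof}
Let $z$ be a positive cocycle. Integrate it to a function $h$ on the vertices of $\widetilde X$, and extend affinely over the vertical cells. On a lift of a skew cell $e$ with origin $o$, put $h=h(o)+z(e)g_e$. Here $g_e\colon e\to[0,1]$ is an increasing piecewise linear homeomorphism with rational breakpoints, still to be chosen. The possible families $g=(g_e)$ form a convex set.

It suffices to arrange that $h\circ\theta>h$ on the interior of the bottom of each lifted trapezoid. Indeed, we may then cut the trapezoid along the vertical lines through all breakpoints, and cut each strip into triangles that have a vertical side. The affine extension of $h$ is a positive height function for $[z]$.

If $\theta$ reverses orientation, the inequality always holds. For if $p$ is the terminal point of $e$ and $y$ is interior, then $h(\theta y)>h(\theta p)\ge h(p)>h(y)$. In this case put $(Pg)_e=g_e$.

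Otherwise, let $\ell$ and $\ell'$ be the vertical sides over the initial and terminal points of $e$, and let $(Pg)_e$ be $h\circ\theta$ rescaled to have range $[0,1]$. The cocycle condition $z(\ell)+z(e^+)=z(e)+z(\ell')$ gives
\[ h\circ\theta-h=(1-g_e)\,z(\ell)+g_e\,z(\ell')+z(e^+)\bigl((Pg)_e-g_e\bigr). \]
The map $P$ is an affine self-map of the set of families. Replacing $g$ by $\frac1n\sum_{i=0}^{n-1}P^ig$ therefore makes $|Pg-g|\le1/n$. Since $z(\ell)$ and $z(\ell')$ are positive, the right side is positive for large $n$.
\end{proof}

\end{document}
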